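\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Succ}{succ}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Gambling Against All Odds in a Random Casino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gambler bets on the successive bits of a binary sequence, and the size of each bet is confined to a given set of reals. A set $B$ \emph{anticipates} a set $A$ if every strategy with wagers in $A$ can be matched by countably many strategies with wagers in $B$: whenever the former becomes infinitely rich, so does one of the latter.

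Bavly and Peretz proved that anticipation holds exactly when some positive multiple of $A$ lies in the closure of $B$, provided that either $A$ is bounded and $B$ is bounded away from zero, or $B$ is well ordered. We replace their two constructions by one short argument, in which the sequence is drawn at random. The argument needs only that the positive elements of $B$ be bounded away from zero, so it also proves their conjecture.
\end{abstract}
\maketitle
\noindent\textbf{Keywords:} repeated games, gambling, algorithmic randomness, restricted wagers.\\
\textbf{JEL classification:} C72, C73.

\section{Introduction}
To profit from a pattern, a gambler must both notice it and be allowed to stake the right amounts on it. The second requirement can be studied on its own, by comparing gamblers who differ only in the wagers available to them.

\subsection{The gambling game}
A casino announces heads or tails in every period, and bets are settled at even odds. Gambler 0 chooses a strategy with wagers in a set $A$. Knowing it, countably many \emph{regular} gamblers choose strategies with wagers in a set $B$. The casino then looks for a sequence that makes gambler 0, and nobody else, infinitely rich. No credit is given.

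If $A=\{1,2\}$ and $B=\{3,6\}$, there is no such sequence, because a regular gambler can triple every bet of gambler 0. If $A=\{1,\pi\}$ and $B$ is the set of integers, no such imitation is available. The question is whether the casino can always take advantage of this.

\subsection{Restricted wagers and randomness}
The question comes from algorithmic randomness, where the regular gamblers run through the computable strategies. \citet{BST} introduced integer wagers into that theory, and \citet{CDFT} showed that, for finite $A$ and $B$, proportional imitation is the only obstacle. \citet{Peretz} treated several infinite sets. \citet{BP} extended the characterization to two large classes of pairs $A,B$. They conjectured that it holds whenever the regular gamblers face a positive minimum for nonzero bets.

In their proofs the casino ranks the regular gamblers and subdues them one at a time, while keeping enough of gambler 0's money in reserve to hold down those already subdued. The first class requires a discrete l'H\^opital rule and a lexicographic descent. The second requires a different strategy for gambler 0 and a more delicate system of reserves.

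\subsection{Our contribution}
Our casino ignores the regular gamblers. When gambler 0 stakes a fraction $x$ of her wealth on heads, it announces heads with probability $(1+x)/2$. We show that she succeeds with probability at least $1/2$, and that on this event any given regular gambler almost surely fails. Countably many null sets have a null union, so no ranking and no reserves are needed.

This one argument covers both classes and proves the conjecture. It rests on an elementary inequality for square roots and on two textbook facts about non-negative supermartingales.

Section~\ref{sec:results} states the results and identifies the ideas taken from earlier work. Section~\ref{sec:proof} contains the proof. Section~\ref{sec:ext} shows that gambler 0 can fix her wagers in advance, which answers another question of Bavly and Peretz, and that the casino can do without randomization.

\section{Definitions and Results}\label{sec:results}
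We use the definitions of \citet{BP}, writing $+1$ for heads, $-1$ for tails, and $\R_+=[0,\infty)$. A \emph{martingale} is a real function $M$ on finite strings of outcomes such that
\[
M(\sigma\xi)=M(\sigma)+\xi M'(\sigma)\qquad(\xi=\pm1)
\]
for some function $M'$, its \emph{increment}. For $A\subseteq\R_+$, it is an \emph{$A$-martingale} if $|M'(\sigma)|\in A$ for all $\sigma$. Let $X\restriction t$ be the first $t$ terms of a sequence $X=(X_1,X_2,\ldots)$. We say that $M$ \emph{succeeds} on $X$, and write $X\in\Succ(M)$, if
\[
M(X\restriction t)\to\infty\quad\text{and}\quad M(X\restriction t)\ge|M'(X\restriction t)|\ \text{ for all }t\ge0.
\]

\begin{definition}
Let $A,B\subseteq\R_+$. The set $B$ \emph{anticipates} $A$ if for every $A$-martingale $M$ there are countably many $B$-martingales $N_i$ with $\Succ(M)\subseteq\bigcup_i\Succ(N_i)$. Otherwise $A$ \emph{evades} $B$. The set $A$ \emph{scales} into $B$ if $rA\subseteq\bar B$ for some $r>0$, where $\bar B$ is the closure of $B$.
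\end{definition}

Throughout, $A$ is assumed to contain a positive number.\footnote{This is implicit in \citet{BP}. No $\{0\}$-martingale succeeds, so $\{1\}$ anticipates $\{0\}$ although $\{0\}$ does not scale into $\{1\}$.} Each of $A$ and $B$ may or may not contain $0$.

\begin{theorem}\label{thm:main}
Suppose that $0\notin\overline{B\setminus\{0\}}$. Then $B$ anticipates $A$ if and only if $A$ scales into $B$.
\end{theorem}

The ``only if'' part is Conjecture 14 in the arXiv version of \citet{BP}. Their main results, Theorems 6 and 7 there, are special cases.

\begin{cor}[Bavly and Peretz]
Suppose that either
\begin{enumerate}
\item $\sup A<\infty$ and $0\notin\overline{B\setminus\{0\}}$, or
\item $B$ is well ordered, that is, $x\notin\overline{B\setminus[0,x]}$ for all $x\in\R_+$.
\end{enumerate}
Then $B$ anticipates $A$ if and only if $A$ scales into $B$.
\end{cor}
\begin{proof}
In case (2), taking $x=0$ gives the hypothesis of Theorem~\ref{thm:main}.
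\end{proof}

The ``if'' part of Theorem~\ref{thm:main} is easy, and we recall the argument of Bavly and Peretz. Let $rA\subseteq\bar B$ and let $M$ be an $A$-martingale. Give $N$ an initial value that exceeds that of $rM$ by $2$. For $\sigma$ of length $t$, choose $N'(\sigma)$ within $2^{-t}$ of $rM'(\sigma)$ and with $|N'(\sigma)|\in B$. Then $N(\sigma)\ge rM(\sigma)+2^{1-t}$ and $|N'(\sigma)|\le r|M'(\sigma)|+2^{-t}$, so $\Succ(M)\subseteq\Succ(N)$.

The proof of the converse borrows several ideas. From \citet{BP} we take the dyadic schedule of wagers, and the observation that a positive limit of the ratio of two gamblers' fortunes should yield a scaling of $A$ into $B$. Probabilistic arguments were used for particular wager sets by \citet{BST} and \citet{Peretz}. The idea of our last step, that a minimum wager is too large for a slightly biased coin, goes back to the former paper. Our coin is the one for which gambler 0's bet is optimal in the sense of \citet{Kelly}; it is a Doob $h$-transform of the fair coin. The process $F$ in Lemma~\ref{lem:coin} is a version of the Hellinger supermartingale, which originates in \citet{Kakutani} and was developed for betting by \citet{Vovk87,Vovk07}. What is new is the use of this coin, together with a suitable timing of the wagers, against all regular gamblers at once.

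\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Assume that $A$ does not scale into $B$. We show that $A$ evades $B$. Multiplying a martingale by a positive constant does not change the sequences on which it succeeds, so we may rescale the two sets separately and assume
\[
1\in A,\qquad B\subseteq\{0\}\cup[1,\infty).
\]

Informally, the proof runs as follows. Under our coin, the ratio of a regular gambler's wealth to that of gambler 0 converges, and it shrinks whenever the two stake different fractions of their wealth. Whatever the limit is, $A$ contains a wager that the regular gambler cannot imitate at that ratio. Gambler 0 returns to this wager regularly, so the ratio tends to zero exponentially fast. Her wagers grow only linearly. Eventually, therefore, the coin is so nearly fair that even a bet of $1$ is excessive for the regular gambler.

\subsection{Biased coins}
The word \emph{supermartingale} has its usual probabilistic meaning. We use the following two facts: a non-negative supermartingale $(Z_t)$ with $Z_0=1$ converges almost surely to a finite limit \citep{Doob}, and it satisfies $\Prob(\sup_tZ_t\ge2)\le1/2$ \citep{Ville}.

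For $t\ge0$, let $x_t\in[0,1)$ and $y_t\in[-1,1]$ be functions of $X\restriction t$. Let $\Prob$ be the distribution under which, given $X\restriction t$, the outcome $X_{t+1}$ is heads with probability $(1+x_t)/2$. Staking the fractions $y_t$ on heads multiplies one's wealth by
\[
W_t(y)=\prod_{s<t}(1+y_sX_{s+1}).
\]
Define
\begin{align*}
F_t(y)&=\frac{W_t(y)}{W_t(x)}\exp\Big(\frac18\sum_{s<t}(x_s-y_s)^2\Big),\\
G_t(y)&=W_t(y)\exp\Big(\frac18\sum_{s<t}y_s(y_s-8x_s)\Big).
\end{align*}

\begin{lemma}\label{lem:coin}
Under $\Prob$, both $\sqrt{F_t(y)}$ and $\sqrt{G_t(y)}$ are supermartingales with initial value $1$. In particular, $F_t(y)$ and $G_t(y)$ converge almost surely to finite limits.
\end{lemma}
\begin{proof}
For $u,v\in[0,2]$ we have $(u-v)^2\le8(\sqrt u-\sqrt v)^2$, that is,
\[
\sqrt{uv}\le\frac{u+v}2-\frac{(u-v)^2}{16}.
\]
Condition on $X\restriction t$, and write $x,y,\xi$ for $x_t,y_t,X_{t+1}$. Then $\mathbb E\,\xi=x$, and the inequality gives
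\begin{align*}
\mathbb E\sqrt{\frac{1+y\xi}{1+x\xi}}
&=\frac{\sqrt{(1+x)(1+y)}+\sqrt{(1-x)(1-y)}}2\le1-\frac{(x-y)^2}{16},\\
\mathbb E\sqrt{1+y\xi}
&\le\mathbb E\Big(1+\frac{y\xi}2-\frac{y^2}{16}\Big)=1-\frac{y(y-8x)}{16}.
\end{align*}
Since $1-z\le e^{-z}$, the factor by which either square root is multiplied in one period has conditional expectation at most $1$.
\end{proof}

\subsection{Gambler 0 and the casino sequence}
Choose $d_0,d_1,\ldots\in A$, dense in $A$, with $d_0=1$ and $d_k\le2^k$. (List a countable dense subset of $A$ and insert $1$'s as needed.) For $j\ge1$ let $c_j=d_k$, where $2^k$ is the largest power of $2$ dividing $j$. Thus $c_j\le j$, and $c_j=1$ for odd $j$.

We define an $A$-martingale $M$ with initial value $64$. Write $m_t=M(X\restriction t)$ and $a_t=M'(X\restriction t)$, and call $1/m_t^2$ the \emph{weight} of period $t$ (with $1/0=\infty$). The periods $t=0,1,\ldots$ are divided into consecutive blocks $j=1,2,\ldots$ by the following rule:
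\begin{quote}
In every period of block $j$, wager $c_j$ on heads. End the block as soon as the total weight of its periods is at least $1$.
\end{quote}
Let $j(t)$ be the block that contains period $t$, so that $a_t=c_{j(t)}\le j(t)$.

The casino draws $X$ from the distribution $\Prob$ given by
\[
x_t=\begin{cases}a_t/m_t&\text{if }a_t<m_t,\\ 0&\text{otherwise.}\end{cases}
\]
Let $E$ be the event that $F_t(0)\le4$ for all $t$ and that $G_t(x)$ is bounded. By Lemma~\ref{lem:coin} and Ville's inequality, $\Prob(E)\ge1/2$.

\begin{lemma}\label{lem:M}
If $X\in E$, then $m_t>j(t)\ge a_t$ for all $t$, and every block ends. Hence $M$ succeeds on $X$.
\end{lemma}
\begin{proof}
Fix $t$, let $j=j(t)$, and assume inductively that $a_s<m_s$ for all $s<t$. Then $m_t=64W_t(x)$. At least $(j-1)/2$ odd blocks precede period $t$, and in these $x_s^2=1/m_s^2$, so each adds at least $1$ to $\sum_{s<t}x_s^2$. Now $F_t(0)\le4$ gives
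\[
m_t\ge16\exp\Big(\frac18\sum_{s<t}x_s^2\Big)\ge16e^{(j-1)/16}\ge15+j,
\]
which completes the induction.

Suppose that some block never ends. Then $\sum_t1/m_t^2<\infty$ and $a_t$ is eventually constant, so $\sum_tx_t^2<\infty$. Since $G_t(x)=W_t(x)\exp(-\frac78\sum_{s<t}x_s^2)$ is bounded, so is $m_t=64W_t(x)$. This contradicts $\sum_t1/m_t^2<\infty$.
\end{proof}

\subsection{The regular gamblers}
Let $N$ be a $B$-martingale. Write $n_t=N(X\restriction t)$ and $b_t=N'(X\restriction t)$. Put $y_t=b_t/n_t$ if $n_t>0$ and $|b_t|\le n_t$, and $y_t=0$ otherwise.

\begin{lemma}\label{lem:N}
If $X\in E$, and $F_t(y)$ and $G_t(y)$ converge to finite limits on $X$, then $N$ does not succeed on $X$.
\end{lemma}
\begin{proof}
Suppose that it does. Then $|b_t|\le n_t$ for all $t$. Also $n_t>0$ for all $t$, since otherwise the wealth would stay at $0$. Hence $y_t=b_t/n_t$ and $n_t=n_0W_t(y)$. Put
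\[
q_t=\frac{n_t}{m_t},\qquad D_t=\sum_{s<t}(x_s-y_s)^2.
\]
The quantity $q_te^{D_t/8}$ is a constant multiple of $F_t(y)$, so it has a finite limit. As $D_t$ is non-decreasing, $q_t$ converges to some $L\in[0,\infty)$.

\emph{Step 1: a wager that $N$ cannot imitate.} There are $k\ge0$ and $\delta>0$ such that
\begin{equation}\label{eq:gap}
\dist(d_k,\;q_t^{-1}B)\ge\delta\quad\text{for all large }t.
\end{equation}
Indeed, if $L>0$, then $LA\not\subseteq\bar B$, so by density $Ld_k\notin\bar B$ for some $k$. The distance in \eqref{eq:gap} then tends to $\dist(Ld_k,B)/L>0$. If $L=0$, then eventually $q_t^{-1}B\subseteq\{0\}\cup[2,\infty)$, and we take $d_0=1$ and $\delta=1$.

\emph{Step 2: $a_tq_t\to0$.} For large $t$ with $a_t=d_k$, we get from \eqref{eq:gap} that
\[
|x_t-y_t|=\frac{|a_t-b_t/q_t|}{m_t}\ge\frac{\big|d_k-|b_t|/q_t\big|}{m_t}\ge\frac{\delta}{m_t}.
\]
So every sufficiently late block with wager $d_k$ adds at least $\delta^2$ to $D_t$. One block in every $2^{k+1}$ has this wager, and therefore $D_t\ge2^{-k-1}\delta^2j(t)-O(1)$. Since $q_te^{D_t/8}$ is bounded, there are $C,\gamma>0$ with
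\[
a_tq_t\le Cj(t)e^{-\gamma j(t)}.
\]
The right-hand side tends to $0$, because every block ends.

\emph{Step 3: $N$ is bounded.} For large $t$, Step 2 gives $8x_t=8a_tq_t/n_t\le1/n_t$. On the other hand, $y_t=0$ or $|y_t|\ge1/n_t$, because $|b_t|\in B$. Hence $y_t(y_t-8x_t)\ge0$ for all large $t$, and the exponential factor in $G_t(y)$ is bounded away from $0$. As $G_t(y)$ is bounded, so is $n_t=n_0W_t(y)$, a contradiction.
\end{proof}

Now let $N_1,N_2,\ldots$ be any $B$-martingales. By Lemmas~\ref{lem:coin} and~\ref{lem:N}, each set $E\cap\Succ(N_i)$ has probability zero. Since $\Prob(E)\ge1/2$, some $X\in E$ belongs to none of them, and $M$ succeeds on this $X$ by Lemma~\ref{lem:M}. Thus $A$ evades $B$, and Theorem~\ref{thm:main} is proved.\qed

\section{Extensions and Further Research}\label{sec:ext}
\subsection{Extensions}
The martingale $M$, the distribution $\Prob$ and the event $E$ depend only on $A$. Consequently each regular gambler may have his own set $B_i$, as long as $0\notin\overline{B_i\setminus\{0\}}$ and $A$ does not scale into $B_i$.

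A martingale is \emph{history-independent} if its increment depends only on the length of the string. Bavly and Peretz obtained such a martingale for their first class and asked whether one exists for the second. The answer is yes.

\begin{prop}
If $0\notin\overline{B\setminus\{0\}}$ and $A$ does not scale into $B$, then $A$ evades $B$ by means of a history-independent martingale.
\end{prop}
\begin{proof}
Give block $j$ a fixed length $\ell_j$, and define $x_t$, $\Prob$ and $E$ as before. Call block $j$ \emph{light} if its total weight is less than $1$ and $a_t<m_t$ in all periods up to its end. The probability of this depends only on $\ell_1,\ldots,\ell_j$.

Given $\ell_1,\ldots,\ell_{j-1}$, we may compute that probability, for every $\ell_j$, under the coin of the martingale whose $j$th block never ends. As $\ell_j\to\infty$, the events in question decrease to an event on which $a_t<m_t$ for all $t$ and $\sum_t1/m_t^2<\infty$. By the second paragraph of the proof of Lemma~\ref{lem:M}, $G_t(x)$ is unbounded on this event, which is therefore null. So we can choose the lengths successively in such a way that block $j$ is light with probability at most $2^{-j-2}$.

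With probability at least $1/4$, then, $X\in E$ and no block is light. For such $X$ the induction in Lemma~\ref{lem:M} goes through, since each block completed before period $t$ has weight at least $1$. All blocks end by construction, and the proof of Lemma~\ref{lem:N} is unchanged.
\end{proof}

The casino of Bavly and Peretz is deterministic and needs no knowledge of future bets. Ours can be given both features by means of the usual upcrossing argument.

\begin{prop}
Against the martingale $M$ of Section~\ref{sec:proof} and any $B$-martingales $N_1,N_2,\ldots$, the casino can produce a sequence on which only $M$ succeeds, by a deterministic rule that uses only the initial fortunes and the play up to and including the current bets.
\end{prop}
\begin{proof}
Consider the processes $\sqrt{G_t(x)}$, $\sqrt{F_t(y)}$ and $\sqrt{G_t(y)}$, where $y$ ranges over the fractions staked by the $N_i$. Each such process $Z$ is a product of one-period factors with conditional expectation at most $1$. For rationals $0<\alpha<\beta$, form another supermartingale by keeping only the factors that occur from a time when $Z<\alpha$ until the next time when $Z>\beta$. It is unbounded if $Z$ crosses $[\alpha,\beta]$ upwards infinitely often. List all these supermartingales, old and new, as $Z^1,Z^2,\ldots$, and put
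\[
\Phi_t=\sqrt{F_t(0)}+\sum_{i\ge1}2^{-i}Z^i_t.
\]
This is a supermartingale with $\Phi_0=2$, so in each period at least one outcome does not increase it. The casino chooses such an outcome, preferring heads.

Along the resulting sequence $F_t(0)\le4$ and every $Z^i$ is bounded. Hence each of the original processes is bounded and crosses no rational interval infinitely often, so it has a finite limit. Lemmas~\ref{lem:M} and~\ref{lem:N} now apply.
\end{proof}

\subsection{Further research}
The hypothesis of Theorem~\ref{thm:main} cannot be dropped: $[0,1]$ anticipates $\R_+$, although $\R_+$ does not scale into it \citep{BP}. Our proof uses the minimum wager twice, in the case $L=0$ of Step 1 and in Step 3. It does not decide anticipation when $B$ accumulates at $0$, nor whether countably many regular gamblers are then more powerful than one.

\begin{thebibliography}{}
\bibitem[Bavly and Peretz(2015)]{BP}
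Bavly, G. and Peretz, R. (2015).
How to gamble against all odds.
\emph{Games and Economic Behavior}, 94:157--168. arXiv:1311.2109.

\bibitem[Bienvenu et~al.(2012)]{BST}
Bienvenu, L., Stephan, F., and Teutsch, J. (2012).
How powerful are integer-valued martingales?
\emph{Theory of Computing Systems}, 51(3):330--351.

\bibitem[Chalcraft et~al.(2012)]{CDFT}
Chalcraft, A., Dougherty, R., Freiling, C., and Teutsch, J. (2012).
How to build a probability-free casino.
\emph{Information and Computation}, 211:160--164.

\bibitem[Doob(1953)]{Doob}
Doob, J.~L. (1953).
\emph{Stochastic Processes}. Wiley, New York.

\bibitem[Kakutani(1948)]{Kakutani}
Kakutani, S. (1948).
On equivalence of infinite product measures.
\emph{Annals of Mathematics}, 49:214--224.

\bibitem[Kelly(1956)]{Kelly}
Kelly, J.~L. (1956).
A new interpretation of information rate.
\emph{Bell System Technical Journal}, 35:917--926.

\bibitem[Peretz(2013)]{Peretz}
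Peretz, R. (2013).
Effective martingales with restricted wagers. arXiv:1301.7465.

\bibitem[Ville(1939)]{Ville}
Ville, J. (1939).
\emph{\'Etude critique de la notion de collectif}. Gauthier-Villars, Paris.

\bibitem[Vovk(1987)]{Vovk87}
Vovk, V.~G. (1987).
On a criterion for randomness.
\emph{Doklady Akademii Nauk SSSR}, 294(6):1298--1302.

\bibitem[Vovk(2007)]{Vovk07}
Vovk, V. (2007).
Merging of opinions in game-theoretic probability. arXiv:0705.0372.
\end{thebibliography}

\end{document}
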